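\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title{Bounds on three-distance sets without computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A(S^{n-1},3)$ be the largest size of a set of unit vectors in $\mathbb{R}^n$ with three mutual distances.
Musin and Nozaki bounded this number for $n\le 50$ by numerical linear programming, and obtained $A(S^7,3)=120$ and $A(S^{21},3)=2025$.
We give a proof of their whole theorem that can be checked by hand.
It shows that $A(S^{n-1},3)\le\binom{n+2}{3}+1$ for every $n\ge6$, and that the last term can be dropped when $n^2+2$ has a prime factor of size at least $(n+3)/2$.
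\end{abstract}

\section{Introduction}
A finite subset of the unit sphere $S^{n-1}\subset\mathbb{R}^n$ is an $s$-distance set if exactly $s$ inner products occur between its distinct points.
We write $A(S^{n-1},s)$ for the largest size of such a set.

Delsarte, Goethals and Seidel \cite{DGS} showed that $A(S^{n-1},s)\le h_0+\cdots+h_s$, where $h_k$ is the dimension of the space of harmonic forms of degree $k$.
For $s=2$, the work of Musin \cite{Musin} and of Glazyrin and Yu \cite{GY} gives the exact value in almost all dimensions.
For $s=3$ the following values are known \cite{DGS,Shinohara,SO,MN,LY}.
\[
\begin{array}{c|cccccc}
n&2&3&4&8&22&23\\ \hline
\text{size}&7&12&13&120&2025&2300
\end{array}
\]
\begin{center}
Table 1: Known values of $A(S^{n-1},3)$.
\end{center}

The entries for $n=8,22$ belong to a theorem of Musin and Nozaki \cite[Theorem 3.8]{MN}, which gives upper bounds for $4\le n\le50$.
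Their proof starts from Nozaki's extension \cite{Nozaki} of the Larman--Rogers--Seidel (LRS) theorem \cite{LRS}, which confines the inner products to finitely many curves in each dimension.
Every curve is sampled on a grid, and at each sample a linear program is solved and compared with the harmonic bound of \cite{NS}.
Liu and Yu \cite{LY} improved six dimensions, including $n=23$, by semidefinite programming, with sum-of-squares certificates between the samples.
We know of no earlier proof of the theorem that avoids a computer.

Recently, Djaljapayan, Huang and Yu \cite{DHY} settled the corresponding problem for binary codes of length at least $24$.
Their work is the closest in method to ours.
In the proof of \cite[Theorem 3.1]{DHY}, a vector orthogonal to the odd polynomials of degree at most three is multiplied by a coordinate, and two expansions of the product are compared.
The maps $T_u$ of Section~\ref{sec:cubic} are a spherical form of that comparison.
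Their argument also uses the cube structure and the integrality of Hamming distances, which are not available here.

This paper proves all five parts of the Musin--Nozaki theorem (Corollary~\ref{cor:MN}) by one argument, with no sampling and no enumeration of LRS ratios.
We count linear relations among the tensors $x^{\otimes3}$, where $x$ runs over the set.
If there are more than $\binom{n+2}{3}$ points, the count forces the inner products to satisfy one of two explicit conditions (Theorem~\ref{thm:two}).
A polynomial of degree five and a parity argument exclude the first condition.
The second allows only one extra point, and restricts the prime factors of $n^2+2$.
The resulting bound (Theorem~\ref{thm:main}) holds in all dimensions $n\ge4$ and contains the bounds of \cite{LY}.
The results of \cite{MN} on four-distance sets and on the Hamming and Johnson spaces are not treated.

\section{Three-distance sets on the sphere}

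\subsection{Basic definitions}
Throughout, $n\ge4$, and $X\subset S^{n-1}$ is a three-distance set with $N$ points and inner products $d_1<d_2<d_3<1$. Put
\[
f(t)=(t-d_1)(t-d_2)(t-d_3)=t^3+at^2+bt+c .
\]
Then $f(1)>0$, and every function $v:X\to\mathbb{R}$ satisfies
\begin{equation}\label{eq:rep}
f(1)v(y)=\sum_{x\in X}v(x)f(\langle x,y\rangle)\qquad(y\in X).
\end{equation}
We have $h_0=1$, $h_1=n$, $h_2=(n-1)(n+2)/2$ and $h_3=n(n-1)(n+4)/6$. Let
\[
M=h_1+h_3=\binom{n+2}{3},\qquad H=h_0+h_1+h_2=\frac{n(n+3)}2,\qquad
\omega=\frac{6}{n(n+2)(n+4)} .
\]
Here $M$ is the dimension of the space of cubic forms, and $H$ is that of the polynomials of degree at most two on the sphere.
Note that $M+1=(n+3)(n^2+2)/6$, which is at least $2H$ for $n\ge6$.

\subsection{Delsarte's inequalities}
The monic Gegenbauer polynomials are given by $p_0=1$, $p_1=t$ and $tp_k=p_{k+1}+\beta_kp_{k-1}$. We need
\[
\beta_1=\frac1n,\quad \beta_2=\frac{2(n-1)}{n(n+2)},\quad
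\beta_3=\frac{3n}{(n+2)(n+4)},\quad \beta_4=\frac{4(n+1)}{(n+4)(n+6)} .
\]
In this basis,
\[
f=p_3+ap_2+f_1p_1+f_0,\qquad f_1=b+\frac3{n+2},\qquad f_0=c+\frac an .
\]
For a polynomial $g$, let $E[g]=N^{-2}\sum_{x,y\in X}g(\langle x,y\rangle)$. Clearly $E[gf]=g(1)f(1)/N$.
The addition formula gives $E[p_k]\ge0$ for all $k$ \cite{DGS}. Hence
\begin{equation}\label{eq:LP}
E\Big[\sum_k g_kp_k\Big]\ge g_0\qquad\text{if $g_k\ge0$ for all $k\ge1$.}
\end{equation}

\subsection{LRS type theorems}
Put $z_i=1-d_i$, so that $z_1>z_2>z_3>0$, and let
\[
K_i=\prod_{j\ne i}\frac{z_j}{z_j-z_i}\qquad(i=1,2,3).
\]
The next theorem is essentially Nozaki's \cite{Nozaki}, and its last estimate is the relative bound argument for equiangular lines \cite{LS}. We include the short proof.

\begin{theorem}\label{thm:LRS}
If $N\ge2H$, then the $K_i$ are integers, $K_1\ge1$, $K_3\ge2$, and $K_1+K_3=1-K_2<(n+3)/2$.
\end{theorem}
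\begin{proof}
Let $\Lambda_i$ be the quadratic with $\Lambda_i(d_j)=\delta_{ij}$. Then $\Lambda_i(1)=K_i$, so $\sum K_i=1$.
The matrix $(\Lambda_i(\langle x,y\rangle))$ has rank at most $H$, and equals $K_iI+A_i$ for the adjacency matrix $A_i$ of a graph.
Thus $-K_i$ is an eigenvalue of $A_i$ of multiplicity at least $N/2$, and is an algebraic integer.
Suppose it is irrational. Then it and one conjugate make up the whole spectrum, with equal multiplicities, and $\tr A_i=0$ gives $A_i^2=K_i^2I$.
The graph is then regular and has an integer eigenvalue, a contradiction.
The inequalities $K_1>0$ and $K_3>1$ are clear from the definition.

The matrix $(1-2\Lambda_2(\langle x,y\rangle))$ also has rank at most $H$. Its diagonal entries are $k=1-2K_2$, and the others are $\pm1$.
Cauchy--Schwarz for its eigenvalues gives $(Nk)^2\le HN(k^2+N-1)$. Hence $k^2\le H(N-1)/(N-H)<2H<(n+2)^2$.
\end{proof}

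Integrality prevents the inner products from being very close to an arithmetic progression without forming one. We need this on one side only. Write
\[
f(t-a/3)=t^3-Pt+Q,\qquad P=\frac{a^2}3-b,\qquad Q=c-\frac{ab}3+\frac{2a^3}{27}.
\]

\begin{theorem}\label{thm:gap}
If $N\ge 2H$ and $Q<0$, then $27|Q|\,(f(1)+4|Q|)>16P^3$.
\end{theorem}
\begin{proof}
Write $(z_1,z_2,z_3)=\lambda(m+1,m-\varepsilon,m-1)$ with $\lambda>0$ and $|\varepsilon|<1<m$.
Evaluating $f$ at the mean of its roots, and computing its discriminant, we get
\[
Q=\tfrac23\varepsilon\lambda^3(1-\varepsilon^2/9),\qquad
P^3-\tfrac{27}4Q^2=\lambda^6(1-\varepsilon^2)^2 .
\]
So $\varepsilon<0$ and $|\varepsilon|\lambda^3\le\frac{27}{16}|Q|$. From the definition of the $K_i$,
\[
K_1+K_3=\frac{m^2-\varepsilon^2}{1-\varepsilon^2},\qquad
K_3-K_1=\frac{(m-\varepsilon)(1+m\varepsilon)}{1-\varepsilon^2},\qquad
|K_2|=\frac{m^2-1}{1-\varepsilon^2}.
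\]
Put $\eta=|\varepsilon|(m-\varepsilon)$ and $\Xi=\eta|K_2|/(1-\varepsilon^2)$, so that $0<\eta<\Xi$. Expansion gives
\[
K_1+K_3-(K_3-K_1)^2=\Xi\,(2-\eta).
\]
The left side is an even integer. If $\Xi\le1$, the right side lies strictly between $0$ and $2$. Therefore $\Xi>1$.
Since $f(1)=\lambda^3(m-\varepsilon)(m^2-1)$, this means $|\varepsilon|\lambda^3f(1)>\lambda^6(1-\varepsilon^2)^2$.
Thus $\frac{27}{16}|Q|f(1)>P^3-\frac{27}4Q^2$.
\end{proof}

\subsection{Cubic relations}\label{sec:cubic}
In this subsection $r=N-M\ge1$.
We identify forms on $\mathbb{R}^n$ with symmetric tensors, and use the coordinatewise inner product of tensors.
Let $e_1,\dots,e_n$ be the standard basis.
A symmetric matrix $S$ fills two slots of a tensor, by $\phi(S,\ldots)=\sum S_{ij}\phi(e_i,e_j,\ldots)$, and $\tr\phi=\phi(I,\ldots)$.
The cubic form $(y^TSy)\langle u,y\rangle$ is denoted by $S\odot u$. Then
\begin{gather*}
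\langle\phi,S\odot u\rangle=\phi(S,u),\qquad 3\tr(S\odot u)=(\tr S)u+2Su,\\
3(S\odot u)(v,\cdot,\cdot)=\langle u,v\rangle S+(Sv)u^T+u(Sv)^T .
\end{gather*}

Consider the spaces
\[
W=\Big\{w\in\mathbb{R}^X \Bigm| \sum_x w(x)x^{\otimes3}=0\Big\},\qquad
J=\{\text{cubic forms vanishing on }X\}.
\]
They are the kernels of a linear map and of its transpose, so $\dim W=\dim J+r$.
For $w\in W$ put
\[
S=S_w=\sum_xw(x)xx^T,\qquad\sigma=\tr S,\qquad B=aS+c\sigma I .
\]
Since $|x|=1$, we also have $\sum w(x)x=0$. So \eqref{eq:rep} becomes
\begin{equation}\label{eq:w}
f(1)w(y)=y^TBy\qquad(y\in X).
\end{equation}
In particular $w\mapsto S_w$ is injective.
It follows that $X$ spans $\mathbb{R}^n$, since otherwise $\dim J\ge\binom{n+1}2\ge\dim W$.

Now apply \eqref{eq:rep} to $v(x)=w(x)\langle x,u\rangle$, where $u\in\mathbb{R}^n$.
The even terms of $f$ contribute nothing. Comparison with \eqref{eq:w} shows that
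\[
T_uw:=\sum_xw(x)\langle x,u\rangle x^{\otimes3}+b\,I\odot Su-B\odot u
\]
belongs to $J$. Thus each $T_u$ maps $W$ to a space of smaller dimension. Put
\[
\kappa=(n+2)b+3-2a,\qquad\kappa_0=a+(n+2)c,\qquad L=\kappa S-\kappa_0\sigma I .
\]
The rules for $\odot$ give
\begin{align}
3\tr T_uw&=Lu,\label{eq:T1}\\
3\sum_i(T_{e_i}w)(e_i,\cdot,\cdot)&=(3+2b)S+b\sigma I-(n+2)B,\label{eq:T2}\\
\langle\phi,T_uw\rangle&=-\phi(B,u)\qquad\text{if $\phi\in J$ and $\tr\phi=0$.}\label{eq:T3}
\end{align}
Finally, let
\[
W_0=\{w\in W\mid\sigma=0\},\qquad W_*=\{w\in W\mid T_uw=0\text{ for all }u\}.
\]
Then $\dim J+r-1\le\dim W_0\le h_2$.
For $w\in W_0$, \eqref{eq:w} gives $f(1)\sum w(x)^2=a|S|^2$, so $a>0$ whenever $W_0\neq0$.

\begin{theorem}\label{thm:kernel}
If $\kappa\ne0$ or $W_0=0$, then $\dim W_*\ge r$.
\end{theorem}
\begin{proof}
If $W_0=0$, then $J=0$ and $W_*=W$. So assume $\kappa\ne0$.
Put $\gamma=(a+b)/\kappa$, and define the quartic form
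\[
\Psi_w(y)=\sum_xw(x)\langle x,y\rangle^4-2a(y^TSy)|y|^2+(\gamma\kappa_0-c)\sigma|y|^4 .
\]
Differentiating in the direction $u$, we find
\begin{equation}\label{eq:Psi}
T_uw=\Psi_w(u,\cdot,\cdot,\cdot)+\gamma\,I\odot Lu .
\end{equation}
By \eqref{eq:T1}, the linear map $\phi\mapsto\hat\phi=\phi-3\gamma\,I\odot\tr\phi$ sends $T_uw$ to $\Psi_w(u,\cdot,\cdot,\cdot)$.

\medskip\noindent
\emph{Case 1: $\gamma\ne0$.} Fix $z\in X$. We claim that
\begin{equation}\label{eq:claim}
\Psi_w(z,z,\cdot,\cdot)=0\quad\text{implies}\quad T_zw=0 .
\end{equation}
Indeed, every $T_uw$ vanishes at $z$, so \eqref{eq:Psi} gives $\gamma\langle Lu,z\rangle=0$ for all $u$. Hence $Lz=0$.
Then $\phi=T_zw$ equals $\Psi_w(z,\cdot,\cdot,\cdot)$ and has trace zero, so $|\phi|^2=-\phi(B,z)=0$ by \eqref{eq:T3}.

For a subspace $U\subset W$, let $T(U)$ be the span of all $T_uw$ with $w\in U$, and put $U'=U\cap\ker T_z$.
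If $w'\in U'$, then $\Psi_{w'}(z,\cdot,\cdot,\cdot)=0$. So every $\phi\in T(U')$ satisfies $\hat\phi(z,\cdot,\cdot)=0$.
By \eqref{eq:claim}, the subspaces $T(U')$ and $T_zU$ of $T(U)$ meet only in $0$. Therefore
\[
\dim U'-\dim T(U')\ge\dim U-\dim T(U).
\]
Start from $U=W$, where this difference is at least $r$, and apply the step for each $z\in X$ in turn.
Since $X$ spans $\mathbb{R}^n$, we end at $W_*$. Hence $\dim W_*\ge r$.

\medskip\noindent
\emph{Case 2: $\gamma=0$.} It suffices to show $W_0=0$. Suppose not, and restrict all maps to $W_0$.
There $T_uw=\Psi_w(u,\cdot,\cdot,\cdot)$ and $\tr\Psi_w=\frac\kappa3S_w$.
For $w,w'\in W_0$ with matrices $S,S'$, equation \eqref{eq:w} gives
\[
\Psi_w(S',\cdot,\cdot)=\frac{f(1)}a\sum_xw(x)w'(x)xx^T-\frac a3\big(\langle S,S'\rangle I+2SS'+2S'S\big),
\]
which is symmetric in $w$ and $w'$.

Choose $u$ so that $T_u$ has maximal rank. Such $u$ form a dense set.
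We show that $T_u$ is injective, by the argument of Moore's lemma on flat bilinear forms \cite{Moore}.
Let $T_uw=0$. Then $T_{e_i}w=T_uw_i$ for some $w_i\in W_0$, because otherwise $T_u+tT_{e_i}$ would have larger rank for small $t\ne0$.
By the symmetry above,
\[
\frac\kappa3|S_w|^2=\sum_i\Psi_w(S_w,e_i,e_i)=\sum_i\Psi_{w_i}(S_w,u,e_i)=\sum_i\Psi_w(S_{w_i},u,e_i)=0 .
\]
Thus $w=0$.

As $\dim W_0\ge\dim J$, the map $T_u:W_0\to J$ is bijective.
Write $T_{e_i}=T_uR_i$ with $R_i:W_0\to W_0$, and put $R=\sum R_i^2$. Then
\[
\frac\kappa3S_w=\sum_i\Psi_w(e_i,e_i,\cdot,\cdot)=\sum_i\Psi_{R_iw}(u,e_i,\cdot,\cdot)=\Psi_{Rw}(u,u,\cdot,\cdot).
\]
So $R$ is injective, hence onto. Taking traces gives $u^TS_{Rw}u=0$.
Thus $u^TS_wu=0$ for all $w\in W_0$ and a dense set of $u$. This contradicts $W_0\ne0$.
\end{proof}

\begin{theorem}\label{thm:two}
If $N>M$, then one of the following holds.
\begin{enumerate}
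\item[\rm(I)] $(n+2)b=2a-3$, and $\rho=(n+4)a/3$ satisfies $1\le\rho\le h_3/(N-H)$.
\item[\rm(II)] $N=M+1$, $f(1)=Nf_0$ and $f_1=nf_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Note that $N-H=h_3-h_2+r-1>0$.

First suppose that $\kappa=0$ and $m=\dim W_0>0$.
Choose a basis $w_j$ of $W_0$ whose matrices $S_j$ are orthonormal.
The forms $T_{e_i}w_j$ have trace zero by \eqref{eq:T1}, so \eqref{eq:T3} and \eqref{eq:T2} give
\[
\sum_{i,j}|T_{e_i}w_j|^2=\frac{ma}3\big((n+2)a-2b-3\big)=\frac{man(\rho-1)}{n+2}.
\]
Hence $\rho\ge1$. Let $\phi_k$ be an orthonormal basis of $\{\phi\in J\mid\tr\phi=0\}$.
The tensors $S_j\otimes e_i$ are orthonormal. By \eqref{eq:T3} and Bessel's inequality, the same sum equals
\[
a^2\sum_k\sum_{i,j}\phi_k(S_j,e_i)^2\le a^2\dim J\le a^2(m-r+1).
\]
Using $m\le h_2$, we obtain
\[
\frac{n(\rho-1)}{n+2}\le\frac{3\rho}{n+4}\Big(1-\frac{r-1}{h_2}\Big),
\]
that is, $h_3(\rho-1)\le(h_2-r+1)\rho$. This proves (I).

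In all other cases $\dim W_*\ge r$, by Theorem~\ref{thm:kernel}.
For $w\in W_*$, equations \eqref{eq:T1} and \eqref{eq:T2} show that $\kappa S$ and $(3+2b-(n+2)a)S$ are scalar matrices.
If some such $S$ is not scalar, both coefficients vanish, which gives $\kappa=0$ and $\rho=1$.
Then we must have $W_0=0$, so $r=1$, and (I) holds.

Otherwise every $w\in W_*$ is constant, by \eqref{eq:w}.
Then $r=1$, and $w=1$ lies in $W_*$, with $S=(N/n)I$.
Now \eqref{eq:w} reads $f(1)=Nf_0$, and $L=0$ reads $f_1=nf_0$. This is (II).
\end{proof}

\section{Bounds on three-distance sets}

\subsection{The first alternative}
\begin{theorem}\label{thm:I}
If $N>M$ and $N\ge2H$, then {\rm(I)} does not hold.
\end{theorem}
\begin{proof}
Assume (I). We have $N\ge28$ for $n=4$, and $N\ge40$ for $n=5$.
Hence $\bar\rho=h_3/(N-H)$ is at most $8/7$ for $n=4$, at most $3/2$ for $n=5$, and at most $h_3/(h_3-h_2)\le5/3$ for $n\ge6$.
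With $\tau=\rho-1$, it follows that
\[
0\le\tau\le\frac23,\qquad a^2\le\frac3{n+4},\qquad 0<a<\frac34,\qquad -b\le\frac3{n+4}.
\]
Also $f_1=2a/(n+2)=n\omega\rho$.
Define $\rho_0$ and $\delta$ by $f_0=\omega\rho_0$ and $f(1)=N\omega(\rho+\delta)$.
The Gegenbauer expansion of $f$ at $t=1$ gives
\begin{equation}\label{eq:one}
N(\rho+\delta)=h_3+(H-1)\rho+\rho_0 .
\end{equation}
We bound $\rho_0$ on both sides, and then contradict Theorem~\ref{thm:gap}.

\medskip\noindent
\emph{Step 1: an upper bound.}
Applying \eqref{eq:LP} to $f$ gives $\rho_0\le\rho+\delta$.
Then \eqref{eq:one} yields $(N-1)\delta\le(N-H)(\bar\rho-\rho)$.
Since $\bar\rho-1\le2/3$, we conclude that
\begin{equation}\label{eq:delta}
\rho+\delta\le\bar\rho,\qquad \delta\le\bar\delta\Big(1-\frac32\tau\Big),\qquad
\bar\delta:=\frac{h_3+H-N}{N-1}\le\frac{h_2}M=\frac{3(n-1)}{n(n+1)} .
\end{equation}
Moreover, $\bar\delta$ is at most $2/27$, $10/39$ and $5/14$ for $n=4$, $n=5$ and $n\ge6$ respectively. So $\delta<3/8$.

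\medskip\noindent
\emph{Step 2: a lower bound.}
We use a test polynomial of degree five, in the manner of Levenshtein \cite{Lev}. Let
\[
g(t)=t^2+\xi t-\frac5{n+4}=p_2+\xi p_1-\theta,\qquad \xi=\frac{2a}3,\qquad\theta=\frac{4(n-1)}{n(n+4)} .
\]
Then $g(1)=(n+1+2\tau)/(n+4)$. For $\{i,j,k\}=\{1,2,3\}$,
\[
0\le(d_j-d_k)^2=a^2-4b-2ad_i-3d_i^2\le-3g(d_i).
\]
Together with \eqref{eq:LP}, this gives $-\theta\le E[g]\le g(1)/N$.

Put $\mu=\beta_3+f_1\ge3/(n+4)$. The recurrence for the $p_k$ gives
\begin{align*}
g\cdot(f-f_0)={}&p_5+(a+\xi)p_4+\Big(\beta_4+\mu+\xi a-\frac5{n+4}\Big)p_3\\
&+a\Big(\beta_2+\beta_3+\frac{2\mu}3-\frac5{n+4}\Big)p_2\\
&+\beta_2\Big(\mu+\xi a-\frac{4a}{n+4}\Big)p_1+\omega\rho\,(g(1)+\theta).
\end{align*}
All coefficients are nonnegative, because
\[
\beta_4\ge\frac2{n+4},\qquad\beta_2+\beta_3=\frac{5n-4}{n(n+4)}\ge\frac3{n+4},\qquad 4a<3 .
\]
Since $E[gf]=\omega g(1)(\rho+\delta)$, inequality \eqref{eq:LP} yields
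\begin{equation}\label{eq:five}
g(1)(\rho+\delta)\ge\rho\,(g(1)+\theta)+\rho_0E[g].
\end{equation}

Suppose $\rho_0\le0$. Then $\rho_0E[g]\ge\rho_0g(1)/N$.
By \eqref{eq:one}, we also have $\rho+\delta-\rho_0/N\le(M+h_2)\rho/N$. Hence \eqref{eq:five} gives
\[
\frac{M+h_2}N\ge1+\frac\theta{g(1)}=1+\frac{4(n-1)}{n(n+1+2\tau)}\ge1+\frac{h_2}M,
\]
contrary to $N>M$. So $\rho_0>0$ and $\rho_0E[g]\ge-\rho_0\theta$. Now \eqref{eq:five} and \eqref{eq:delta} give
\begin{equation}\label{eq:rho0}
\rho-\rho_0\le\frac{g(1)}\theta\,\delta\le\frac34\Big(1+\frac{2\tau}{n+1}\Big)\Big(1-\frac32\tau\Big)\le\frac34-\frac{n\tau}{n+2}.
\end{equation}

\noindent
\emph{Step 3: the contradiction.}
Substituting $b=(2a-3)/(n+2)$ and $c=\omega\rho_0-a/n$ in $Q$, we get
\[
q:=-\frac Q\omega=F(\rho)+\rho-\rho_0,\qquad F(\rho)=\frac{n\rho^2}{n+4}-\frac{n(n+2)\rho^3}{3(n+4)^2}.
\]
We have $F'(\rho)=\frac n{n+2}\zeta(2-\zeta)$ with $\zeta=\frac{n+2}{n+4}\rho$. So $0\le F'\le\frac n{n+2}$ on $[1,2]$.
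Also $F(1)=\frac{2n(n+5)}{3(n+4)^2}$ lies in $[\frac38,\frac23)$.
Step 1 gives $q\ge F(1)-\delta>0$, and \eqref{eq:rho0} gives $q\le F(1)+\frac34$.

Next,
\[
P=\frac13\Big(a-\frac3{n+2}\Big)^2+\frac{3(n+1)}{(n+2)^2}\ge\frac{3(n+1)}{(n+2)^2}.
\]
Therefore Theorem~\ref{thm:gap} implies
\[
q\,(f(1)+4\omega q)>C_n:=\frac83\Big(1-\frac4{(n+2)^2}\Big)\Big(1-\frac1{n+2}\Big)^3,
\]
and $C_n$ increases with $n$.
By \eqref{eq:delta}, $f(1)\le N\omega\bar\rho=\frac{n-1}{n+2}\cdot\frac N{N-H}$.
This is at most $1$ for $n=4$, at most $8/7$ for $n=5$, and at most $(n^2+2)/(n^2-4)$ for $n\ge6$. We obtain the following bounds.
\[
\begin{array}{l|cccc}
n&4&5&6&\ge7\\ \hline
q\le&1.13&1.17&1.19&1.42\\
f(1)+4\omega q\le&1.15&1.24&1.25&1.19\\
C_n\ge&1.37&1.54&1.67&1.78
\end{array}
\]
In each column the product of the first two bounds is less than the third. This is a contradiction.
\end{proof}

\subsection{The second alternative}
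We use valuations of the inner products, a device familiar from the theory of tight designs \cite{BD}.

\begin{theorem}\label{thm:II}
If $n\ge6$ and {\rm(II)} holds, then every prime factor of $n^2+2$ is less than $(n+3)/2$.
\end{theorem}
\begin{proof}
Suppose that a prime $\ell\ge(n+3)/2$ divides $n^2+2$. Then $\ell\ge5$.
Modulo $n$, $n+2$, $n+4$ and $n+5$, the number $n^2+2$ is congruent to $2$, $6$, $18$ and $27$. So $\ell$ divides none of these four moduli.
Extend the $\ell$-adic valuation to a real valuation $v$ of $\mathbb{Q}(z_1,z_2,z_3)$.

We claim that $v(z_1)=v(z_2)=v(z_3)$.
Theorem~\ref{thm:LRS} applies, and shows that $0<|K_i|<\ell$ and $|K_i-1|<\ell$.
If one $v(z_i)$ is smaller than both others, then $v(K_i)>0$, which is impossible.
If one $v(z_i)$ is larger than both others, then $v(K_i-1)>0$. This forces $K_i=1$, and so $i=1$.
But $K_1=1$ means $z_1=z_2+z_3$, and then $K_3=z_1/(z_1-2z_3)$ has positive valuation, which is again impossible.
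The claim follows. Call the common value $\nu$.

Let $Z_1,Z_2,Z_3$ be the elementary symmetric functions of the $z_i$. Thus $Z_1=3+a$, $Z_2=3+2a+b$ and $Z_3=f(1)$.
By (II),
\[
Nf_0=f(1)=\frac{n-1}{n+2}+\frac{(n-1)a}n+(n+1)f_0,\qquad N-n-1=h_3 .
\]
Solving for $f_0$, and rewriting $f_1=nf_0$, we obtain
\begin{gather}
nZ_3=N\omega\big((n+2)Z_1-2(n+3)\big),\label{eq:Z1}\\
nZ_3-(n+1)Z_2+(n+3)Z_1=\frac{(n+3)(n+5)}{n+2}.\label{eq:Z2}
\end{gather}
Put $\alpha=v(n+3)\ge0$. Since $N=(n+3)(n^2+2)/6$, we have $v(N)>\alpha$.
So \eqref{eq:Z1} gives $3\nu>\alpha+\min\{\nu,\alpha\}$, and hence $2\nu>\alpha$.
Then every term on the left of \eqref{eq:Z2} has valuation greater than $\alpha$.
The right side has valuation exactly $\alpha$, a contradiction.
\end{proof}

\subsection{New bounds}
\begin{theorem}\label{thm:main}
\begin{enumerate}
\item $A(S^3,3)\le27$ and $A(S^4,3)\le39$.
\item For every $n\ge6$, we have $A(S^{n-1},3)\le\binom{n+2}3+1$.
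\item If $n\ge6$ and $n^2+2$ has a prime factor $\ell\ge(n+3)/2$, then $A(S^{n-1},3)\le\binom{n+2}3$.
This applies to all $n\ne22$ with $6\le n\le25$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $N>M$ and $N\ge2H$. By Theorems~\ref{thm:two} and~\ref{thm:I}, (II) holds, so $N=M+1$.
For $n=4,5$ we have $2H=28,40$ and $M+1=21,36$, so this cannot occur. That proves (1).
For $n\ge6$, the condition $N>M$ already implies $N\ge2H$. This gives (2), and Theorem~\ref{thm:II} gives (3), with the following primes.
\[
\begin{array}{c|cccccccccc}
n&6&7&8&9&10&11&12&13&14&15\\
\ell&19&17&11&83&17&41&73&19&11&227\\ \hline
n&16&17&18&19&20&21&23&24&25\\
\ell&43&97&163&11&67&443&59&17&19
\end{array}\qedhere
\]
\end{proof}

We now deduce the theorem of Musin and Nozaki.

\begin{corollary}\label{cor:MN}
\begin{enumerate}
\item $A(S^7,3)=120$ and $A(S^{21},3)=2025$.
\item $A(S^3,3)\le27$, $A(S^4,3)\le39$ and $A(S^6,3)\le91$.
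\item $A(S^{n-1},3)\le h_1+h_3$ if $n=6$ or $9\le n\le19$.
\item $A(S^{n-1},3)\le h_0+h_1+h_3$ if $20\le n\le30$.
\item $A(S^{n-1},3)\le h_2+h_3$ if $31\le n\le50$.
\end{enumerate}
\end{corollary}
\begin{proof}
All upper bounds follow from Theorem~\ref{thm:main}, because $h_1+h_3=\binom{n+2}3$ and $h_0+h_1\le h_2$.
It remains to recall the two examples used in \cite{MN}.
Each has too many points to have fewer than three distances, by the bound $H$ of \cite{DGS}.

For $n=8$, keep one vector from each antipodal pair among the $240$ roots of $E_8$.
After normalization, this gives $120$ points with inner products $0,\pm\frac12$.

For $n=22$, normalize the minimal vectors of the Leech lattice to have length $1$, and fix two of them with $\langle x,y\rangle=-\frac14$.
There are $4600$ minimal vectors $z$ with $\langle z,x\rangle=\frac12$.
The vectors $z-x/2$, rescaled, form an antipodal spherical $7$-design in $S^{22}$ with inner products $-1,0,\pm\frac13$ \cite{CS,DGS}.
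Let $Y$ consist of those $z$ with $\langle z,y\rangle=0$.

The map $z\mapsto x-z$ changes the sign of $t=\langle z-x/2,y\rangle=\langle z,y\rangle+\frac18$.
As $\langle z,y\rangle\in\{0,\pm\frac14,\pm\frac12\}$, the value of $t$ is $\pm\frac18$ or $\pm\frac38$.
By the design property, the mean of $t^2$ is $\frac34\cdot\frac{15}{16}\cdot\frac1{23}$.
Hence $|Y|+9(2300-|Y|)=4500$, that is, $|Y|=2025$.
The set $Y$ lies on a sphere in an affine space of dimension $22$.
It contains no pair $z,x-z$, so it has at most three distances.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(3) also gives the improvements of Liu and Yu \cite{LY} for $n=7,20,21,23,24,25$.
In particular $A(S^{22},3)=2300$, attained by half of the $7$-design above.
\end{remark}

\begin{remark}
The set $Y$ satisfies (II), and Theorem~\ref{thm:II} allows this because $22^2+2=2\cdot3^5$.
We do not know whether $\binom{n+2}3+1$ is attained for any other $n\ge6$.
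\end{remark}

\end{document}
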